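\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmi}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cd}{\mathbb{C}^{\times\delta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\SHT}{\mathsf{SHT}^{\red}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\heading}[1]{\begin{center}\textit{#1}\end{center}}
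\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Hodge decomposition of a schematic homotopy type\\
from a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Several topological invariants of a complex projective manifold $X$ carry
structures that reflect its geometry. The cohomology has the Hodge
decomposition. If $X$ is simply connected, its complexified homotopy groups
have a Hodge filtration \cite{dgms,mo}. The pro-algebraic fundamental group
has Simpson's action of $\Cd$, the group $\C^{\times}$ made discrete
\cite{s1}. All three invariants can be read off from To\"en's schematization
$(X\otimes\C)^{\sch}$ \cite{to}, a pointed stack which we write $X^{\sch}$.
Katzarkov, Pantev and To\"en showed that the three structures come from a
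single action on this stack. We give a short proof of their theorem.

\begin{thmi}[{\cite[Theorems 1 and 2]{kpt}}]\label{main}
Let $(X,x)$ be a pointed connected smooth projective complex variety. The
pointed stack $X^{\sch}$ carries an action $\lambda\mapsto h_{\lambda}$ of
$\Cd$, functorial in $(X,x)$, with the following properties.
\begin{itemize}
\item[(i)] On the summand $H^{n-p}(X,\Omega^{p}_{X})$ of
$H^{n}(X,\C)=H^{n}(X^{\sch},\cO)$, the map $h_{\lambda}^{*}$ is
multiplication by $\lambda^{p}$.
\item[(ii)] The induced action on
$\pi_{1}(X^{\sch})^{\red}=\pi_{1}(X,x)^{\red}$ is Simpson's.
\item[(iii)] If $X$ is simply connected and $n\geq2$, then
$\Hom(\pi_{n}(X),\C)$ is the direct sum of the subspaces $I^{p}$ on which
$h_{\lambda}^{*}=\lambda^{p}$ for all $\lambda$, and Morgan's Hodge
filtration is $F^{p}=\bigoplus_{r\geq p}I^{r}$.
\item[(iv)] The induced action on the space of isomorphism classes of simple
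$n$-dimensional representations of $\pi_{1}(X,x)$ is continuous for the
analytic topologies on this space and on $\C^{\times}$.
\end{itemize}
\end{thmi}

Dually, (iii) says that $F^{p}(\pi_{n}(X)\otimes\C)$ is spanned by the
vectors of weight at least $p$ for the contragredient action.

\heading{The universal property}

The group $\Cd$ already acts on the ordinary Dolbeault algebra $(A(X),\db)$,
by $\lambda^{p}$ on forms of type $(p,q)$. We turn this algebra into a
simplicial affine scheme $X_{\Dol}$. We then prove that $X^{\sch}$ is the
universal schematic homotopy type receiving a \emph{polystable} map from
$X_{\Dol}$ (Proposition \ref{univ}). By the Yoneda lemma the action passes
from $X_{\Dol}$ to $X^{\sch}$, coherently and functorially.

The universal property is checked along a chain of four explicit maps, each
an isomorphism on cohomology. Two features keep the argument short. First, we
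only map \emph{out of} the terms of the chain, so they need not be schematic
homotopy types. We therefore need no algebraic model of $X^{\sch}$ and no
homotopy theory of equivariant algebras. Second, the chain only serves to
show that a functor is corepresentable, so $\Cd$ need not act on it.

\heading{Organization of the paper}

Section 1 recalls what we use from \cite{to} and proves two lemmas on maps to
a schematic homotopy type. Section 2 recalls what we use from Simpson's work,
constructs the action, and proves (i)--(iv).

\heading{Related works}

The proof in \cite{kpt} presents $X^{\sch}$ as a quotient of the derived
spectrum of an equivariant cosimplicial algebra of forms. That presentation,
and the model structures behind it, are established in a companion paper
\cite[\S3.2, Theorem 3.20, Proposition 4.8]{kpt2}. The action is then carried
through each stage by means of fixed-point model categories. Pridham
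\cite{p1,p2,p3} obtains Hodge structures, including finer ones than those
considered here, from equivalences between simplicial pro-algebraic groups,
Lie algebras and equivariant dg algebras. Moriya \cite{moriya} models
schematic homotopy types by tensor dg categories. None of these comparison
theorems is used below.

The point of view closest to ours is in \cite[\S3.5.1]{to}, where To\"en
outlines, without detailed proofs, a Dolbeault homotopy type defined as a
corepresenting object and its comparison with $X^{\sch}$. The Dolbeault stack
and the functor of maps out of it are due to Simpson \cite{s3}; our
$X_{\Dol}$ is a $C^{\infty}$ variant of his stack. What we add is a direct
proof of corepresentability and the deduction of Theorem \ref{main} from it.

The ingredients are also known. Forms with values in the functions on the
reductive completion go back to Deligne and Hain (see \cite{ha,kpt}). The
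algebra $\ker D'$ comes from the formality arguments of \cite{dgms,s1,kpt}.
Spectra of denormalized dg algebras are used in \cite{p4}, and our formula
for denormalization is a variant of one in \cite{cc}. Lemma \ref{hodgemodel}
is the usual lifting argument for filtered minimal models; compare
\cite{mo}.

\heading{Notations and conventions}

Stacks are simplicial presheaves on affine $\C$-schemes, up to local
equivalence for the fpqc topology, with universes as in \cite{to}. We treat
them as an $\infty$-category \cite{lu}. Limits and colimits are homotopy
limits and colimits, and $\Map$, $\Map_{*}$ are the unpointed and pointed
mapping spaces. A space is viewed as a constant stack. We write $\Vect(Y)$
for the vector bundles on $Y$, and $\Rep(G)$ for the finite-dimensional
representations of an affine group scheme $G$. We call $G$ reductive if
$\Rep(G)$ is semisimple. A \emph{dga} is a commutative differential graded
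$\C$-algebra in degrees $\geq0$, and $A(-)$ denotes smooth complex forms.

An action of $\Cd$ on a pointed stack $F$ is a functor from $B\Cd$ to pointed
stacks with value $F$. Diagrams of pointed stacks are equivalent to strict
diagrams of pointed simplicial presheaves \cite[Proposition 4.2.4.4]{lu}, so
this agrees with the notion of action in \cite{kpt}.

\section{Maps to schematic homotopy types}

\subsection{Review of the schematization}

A pointed \emph{schematic homotopy type} is a pointed connected stack whose
homotopy sheaves $\pi_{i}$ are affine group schemes, unipotent for $i>1$
\cite[\S3.2]{to}. A morphism of stacks is an \emph{$\cO$-equivalence} if it
induces an isomorphism on $H^{*}(-,\cO)$. We call it a \emph{strong}
$\cO$-equivalence if its product with every affine scheme is an
$\cO$-equivalence.

\begin{thm}[To\"en]\label{toen}\
\begin{itemize}
\item[(a)] {\rm\cite[\S3.3]{to}} A pointed connected space $X$ has a map to a
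pointed schematic homotopy type $X^{\sch}$ such that
$\Map_{*}(X^{\sch},F)\simeq\Map_{*}(X,F)$ for every pointed schematic
homotopy type $F$. This map is an $\cO$-equivalence, and $\pi_{1}(X^{\sch})$
is the pro-algebraic completion of $\pi_{1}(X)$. If $X$ is a simply connected
finite complex, then $\pi_{n}(X^{\sch})=\pi_{n}(X)\otimes\mathbb{G}_{a}$.
\item[(b)] {\rm\cite[Theorems 2.2.9 and 2.4.1]{to}} If all homotopy sheaves
of a pointed connected stack $T$ are unipotent affine group schemes, then
$\Map(-,T)$ takes $\cO$-equivalences to equivalences.
\end{itemize}
\end{thm}

We also use Tannakian duality in the following form. For $R$ reductive,
pull-back identifies $\Map(Y,BR)$ with the groupoid of $\C$-linear tensor
functors $\omega:\Rep(R)\to\Vect(Y)$. The torsor attached to $\omega$ is the
relative spectrum of $\omega(\cO(R))$. For affine $Y$ see
\cite[Theorem 3.2]{dm}. The general case follows because both sides turn
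colimits in $Y$ into limits.

\subsection{Maps over a reductive group}

For a pointed schematic homotopy type $F$, let $R_{F}$ be the maximal
reductive quotient of $\pi_{1}(F)$. Its kernel is unipotent, and
$\Rep(R_{F})$ consists of the semisimple representations of $\pi_{1}(F)$. As
in \cite{kpt}, a morphism $F\to F'$ is \emph{reductive} if pull-back
preserves semisimple representations, that is, if it induces a homomorphism
$R_{F}\to R_{F'}$. Let $\SHT$ be the $\infty$-category of pointed schematic
homotopy types and reductive morphisms. Its mapping spaces $\Map_{*}^{\red}$
are unions of components of $\Map_{*}$.

Let $G$ be reductive and $Y\to BG$ a morphism of pointed stacks. Put
\[
\Phi_{Y}(F)=\Map_{*}(Y,F)\times_{\Map_{*}(Y,BR_{F})}\Map_{*}(BG,BR_{F}).
\]
This is the space of morphisms from the arrow $Y\to BG$ to the arrow
$F\to BR_{F}$. It is thus functorial in the first arrow and in $F\in\SHT$.

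\begin{lem}\label{invariance}
Let $P\to P'$ be a $G$-equivariant strong $\cO$-equivalence. Choose a base
point of $P$, not necessarily fixed by $G$. Then $[P/G]\to[P'/G]$ is an
$\cO$-equivalence and induces an equivalence
$\Phi_{[P'/G]}\simeq\Phi_{[P/G]}$.
\end{lem}

\begin{pf}
We have $[P/G]=\colim_{[k]\in\Delta^{op}}G^{k}\times P$, and each map
$G^{k}\times P\to G^{k}\times P'$ is an $\cO$-equivalence. This gives the
first claim.

The fibre of $\Phi_{Y}(F)$ over a point of $\Map_{*}(BG,BR_{F})$ is the space
of pointed maps over $BG$ from $Y$ to $T=F\times_{BR_{F}}BG$. The fibre
$T_{0}$ of $T\to BG$ is that of $F\to BR_{F}$. By the long exact sequence it
is connected and has unipotent homotopy sheaves. Each
$G^{k}\times P\to BG$ factors through the base point, naturally in $P$, so
\[
\Map_{BG}([P/G],T)\simeq\lim_{[k]\in\Delta}\Map_{BG}(G^{k}\times P,T)
\simeq\lim_{[k]\in\Delta}\Map(G^{k}\times P,T_{0}).
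\]
By Theorem \ref{toen}(b), the map $P\to P'$ induces an equivalence on each
term, hence on the limit. Taking fibres of evaluation at the base point gives
the same for pointed maps.
\end{pf}

\begin{lem}\label{components}
Suppose that the pull-back $\Rep(G)\to\Vect(Y)$ is fully faithful. Then
$\Phi_{Y}(F)$ is the union of the components of $\Map_{*}(Y,F)$ formed by the
maps $f$ such that $f^{*}V$ comes from $\Rep(G)$ for every
$V\in\Rep(R_{F})$.
\end{lem}

\begin{pf}
By Tannakian duality, $\Map(BG,BR_{F})\to\Map(Y,BR_{F})$ is composition of
tensor functors with $\Rep(G)\to\Vect(Y)$. It is therefore fully faithful,
with image the functors whose values come from $\Rep(G)$. The same holds for
pointed maps, and $\Phi_{Y}(F)\to\Map_{*}(Y,F)$ is a base change of this
inclusion.
\end{pf}

Let $X$ be a pointed connected space and $G=\pi_{1}(X)^{\red}$ the maximal
reductive quotient of $\pi_{1}(X^{\sch})$. Lemma \ref{components} applies to
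$X^{\sch}\to BG$. Combining it with Theorem \ref{toen}(a) for $F$ and for
$BR_{F}$, we get
\begin{equation}\label{betti}
\Map_{*}^{\red}(X^{\sch},F)\simeq\Phi_{X^{\sch}}(F)\simeq\Phi_{X}(F).
\end{equation}

\section{The Hodge decomposition}

From now on $(X,x)$ is a pointed connected smooth projective variety and
$G=\pi_{1}(X,x)^{\red}$. We will join $X$ to $X_{\Dol}$ by maps to which
Lemma \ref{invariance} applies, and then use \eqref{betti}.

\subsection{Review of harmonic bundles}

We view a Higgs bundle $(E,\theta)$ as a smooth bundle with the operator
$D''=\db+\theta$. The word \emph{polystable} will include the vanishing of
the rational Chern classes. A \emph{harmonic bundle} $V$ is a smooth bundle
with a flat connection $\nabla$ and a Higgs operator $D''$ related by some
harmonic metric. The operator $D'=\nabla-D''$ anticommutes with $D''$.
Harmonic bundles form a tensor category, on which all three operators obey
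the Leibniz rule, and they are stable under holomorphic pull-back.

\begin{thm}[Corlette, Simpson]\label{simpson}\
\begin{itemize}
\item[(a)] {\rm\cite[\S1]{s1}} The forgetful functors from harmonic bundles
to semisimple flat bundles and to polystable Higgs bundles are tensor
equivalences.
\item[(b)] {\rm\cite[Lemma 2.2]{s1}} For a harmonic bundle $V$, the
inclusions of $(\ker D',D'')$ in $(A(X,V),\nabla)$ and in $(A(X,V),D'')$ are
quasi-isomorphisms.
\item[(c)] {\rm\cite[\S6 and Theorem 7.18]{s2}} In each rank, {\rm(a)} gives a
homeomorphism between the moduli spaces of representations and of Higgs
bundles. On the latter, $(E,\theta)\mapsto(E,\lambda\theta)$ is an algebraic
action of $\C^{\times}$.
\end{itemize}
\end{thm}

The fibre at $x$ identifies the categories in (a) with $\Rep(G)$. The tensor
autoequivalence $(E,\theta)\mapsto(E,\lambda\theta)$ preserves this fibre, so
it is pull-back by a well-defined automorphism of $G$. This is Simpson's
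action \cite[\S6]{s1}.

\subsection{The Dolbeault stack}

Let $\Lambda_{k}$ be the exterior algebra on generators $e_{0},\dots,e_{k}$
of degree $-1$, with $de_{i}=1$. These algebras form a cosimplicial object:
a map $\varphi$ in $\Delta$ acts by $e_{i}\mapsto e_{\varphi(i)}$. For a
complex $C$ in degrees $\geq0$, let
\[
C^{[k]}=Z^{0}(\Lambda_{k}\otimes C)
\]
be the space of cocycles of degree zero. If $A$ is a dga, then
$A^{[\bullet]}$ is a cosimplicial commutative algebra. We write $\sS(A)$ for
the stack given by the simplicial affine scheme $\Spec A^{[\bullet]}$. No
resolution of $A$ is taken. An augmentation of $A$ gives a base point of
$\sS(A)$.

A \emph{connection over $A$} is a dg $A$-module whose underlying graded
module is $A\otimes_{A^{0}}E$, with $E$ finitely generated and projective
over $A^{0}$.

\begin{lem}\label{connections}
The rule $C\mapsto C^{[\bullet]}$ is a fully faithful tensor functor from
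connections over $A$ to $\Vect(\sS(A))$. It commutes with base change in $A$,
and $\mathbb{R}\Gamma(\sS(A),C^{[\bullet]})\simeq C$ naturally. The functor
$\sS$ takes quasi-isomorphisms to strong $\cO$-equivalences.
\end{lem}

\begin{pf}
Every cocycle $z$ satisfies $z=d(e_{i}z)$. Setting $e_{i}=0$ therefore gives
an isomorphism
\[
C^{[k]}\simeq\bigoplus_{j}\textstyle\bigwedge^{j}(\C^{k})\otimes C^{j},
\]
with inverse $y\mapsto d(e_{i}y)$. It respects products, and it turns the
$i$-th vertex map $C^{0}=C^{[0]}\to C^{[k]}$ into the inclusion of the
summand $j=0$. For a connection $C=A\otimes_{A^{0}}E$, each vertex thus
induces an isomorphism $A^{[k]}\otimes_{A^{0}}E\simeq C^{[k]}$. So
$C^{[\bullet]}$ is a cartesian module, that is, a vector bundle on $\sS(A)$.
The same isomorphism shows that the natural maps for tensor product and for
base change are invertible.

The terms of $\sS(A)$ are affine, so the cohomology of this bundle is
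computed by the normalized complex of $C^{[\bullet]}$. Put
$\epsilon_{k}=e_{0}\cdots e_{k}$. The common kernel of the codegeneracies on
$\Lambda_{k}$ is the ideal generated by
$(e_{1}-e_{0})\cdots(e_{k}-e_{k-1})=d\epsilon_{k}$, and it has basis
$\epsilon_{k},d\epsilon_{k}$. Hence $c\mapsto d(\epsilon_{k}c)$ identifies
$C^{k}$ with the normalized part of $C^{[k]}$. The alternating sum of the
cofaces sends $\epsilon_{k}$ to $d\epsilon_{k+1}$, so it sends
$d(\epsilon_{k}c)$ to $(-1)^{k+1}d(\epsilon_{k+1}dc)$. Up to these signs the
normalized complex is $C$.

Full faithfulness follows by taking $H^{0}$ of internal Homs. The last claim
follows from $\Spec B\times\sS(A)=\sS(B\otimes A)$.
\end{pf}

\begin{df}
The \emph{Dolbeault stack} of $X$ is $X_{\Dol}=\sS(A(X),\db)$, pointed by
evaluation at $x$.
\end{df}

Let $\mu_{\lambda}$ be the automorphism of $(A(X),\db)$ that multiplies forms
of type $(p,q)$ by $\lambda^{p}$. The maps $m_{\lambda}=\sS(\mu_{\lambda})$
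form a strict pointed action of $\Cd$ on $X_{\Dol}$, functorial in $(X,x)$.
Higgs bundles are connections over $(A(X),\db)$. By Lemma \ref{connections}
they form a full subcategory of $\Vect(X_{\Dol})$, and
\begin{equation}\label{scaling}
m_{\lambda}^{*}(E,\theta)=(E,\lambda\theta).
\end{equation}

\subsection{From the homotopy type to the Dolbeault stack}

The left regular representation $\cO(G)$ is a direct sum of objects of
$\Rep(G)$. It corresponds to a direct sum $\bO$ of harmonic bundles. This is
a bundle of commutative algebras with fibre $\cO(G)$ at $x$, and $G$ acts on
it through right translations. Let $\cA$ be the algebra of forms on $X$ with
values in $\bO$, each form taking values in a summand of finite rank. The
operators $\nabla$, $D'$, $D''$ are $G$-equivariant derivations of $\cA$.
Hence $K=\ker D'$ is a sub-dga of both $(\cA,\nabla)$ and $(\cA,D'')$.

For a smooth singular simplex $\sigma:\Delta^{k}\to X$, let $\bO_{\sigma}$ be
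the algebra of flat sections of $\sigma^{*}\bO$, and let
$\cA_{\sigma}=A(\Delta^{k})\otimes\bO_{\sigma}$ be its de Rham algebra. The
inclusions and restrictions
$\bO_{\sigma}\to\cA_{\sigma}\leftarrow(\cA,\nabla)\leftarrow K\to(\cA,D'')$
give a chain of $G$-equivariant stacks
\begin{equation}\label{chain}
\colim_{\sigma}\Spec\bO_{\sigma}\leftarrow
\colim_{\sigma}\sS(\cA_{\sigma})\rightarrow\sS(\cA,\nabla)
\rightarrow\sS(K)\leftarrow\sS(\cA,D''),
\end{equation}
where the colimits are over the category of smooth simplices of $X$. All
terms are pointed by evaluation at $x$ and at $1\in G$.

The chain is functorial in $(X,x)$. Indeed, a pointed morphism $f:X\to X'$
pulls harmonic bundles back to harmonic bundles. It therefore induces a
homomorphism $G\to G'$ and an equivariant algebra map $f^{*}\bO'\to\bO$
that commutes with the three operators.

\begin{prop}\label{comparison}\
\begin{itemize}
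\item[(a)] The four maps in \eqref{chain} are strong $\cO$-equivalences.
\item[(b)] The quotients by $G$ of the two ends are $X$ and $X_{\Dol}$. Their
maps to $BG$ pull a representation back to its local system and to its Higgs
bundle, respectively.
\end{itemize}
\end{prop}

\begin{pf}
(a) For the two maps to $\sS(K)$, use Theorem \ref{simpson}(b) and Lemma
\ref{connections}. Multiply the other two maps by $\Spec B$ and apply
$\mathbb{R}\Gamma(-,\cO)$. Products of stacks distribute over colimits, so we
obtain
\[
\lim_{\sigma}L_{\sigma}\longrightarrow
\lim_{\sigma}\bigl(A(\Delta^{k})\otimes L_{\sigma}\bigr)
\longleftarrow A(X,L)
\]
for the local system $L=B\otimes\bO$. For any $L$, the left term computes the
singular cohomology $H^{*}(X,L)$, and the left map is a quasi-isomorphism by
the Poincar\'e lemma. For $L$ of finite rank the right map is a
quasi-isomorphism by de Rham's theorem: it is one over a ball, and hence over
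$X$ by Mayer--Vietoris for a finite good cover. Our $L$ is a direct sum of
local systems of finite rank, and $H^{*}(X,-)$ commutes with direct sums
because $X$ is a finite complex.

(b) By Lemma \ref{connections}, taking the Higgs bundle of a representation
is a tensor functor $\Rep(G)\to\Vect(X_{\Dol})$. It sends $\cO(G)$ to
$(\cA,D'')^{[\bullet]}$, so its torsor is $\sS(\cA,D'')\to X_{\Dol}$.
Likewise $\Spec\bO_{\sigma}$ is the torsor over a point attached to the
functor of flat sections over $\sigma$. The quotient of the left end is
therefore $\colim_{\sigma}*\simeq X$, with the stated map to $BG$.
\end{pf}

\subsection{Construction of the action}

Let $F$ be a pointed schematic homotopy type. Call a pointed map
$f:X_{\Dol}\to F$ \emph{polystable} if $f^{*}V$ is a polystable Higgs bundle
for every semisimple representation $V$ of $\pi_{1}(F)$. These maps form a
union of components $\Map_{*}^{\ps}(X_{\Dol},F)$ of $\Map_{*}(X_{\Dol},F)$.

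\begin{prop}\label{univ}
There is an equivalence, natural in $F\in\SHT$ and in $(X,x)$,
\[
\Map_{*}^{\red}(X^{\sch},F)\simeq\Map_{*}^{\ps}(X_{\Dol},F).
\]
\end{prop}

\begin{pf}
The left side is $\Phi_{X}(F)$ by \eqref{betti}. Proposition \ref{comparison}
and Lemma \ref{invariance} give $\Phi_{X}\simeq\Phi_{X_{\Dol}}$. By Theorem
\ref{simpson}(a) and Lemma \ref{connections}, the functor
$\Rep(G)\to\Vect(X_{\Dol})$ is fully faithful, with image the polystable
Higgs bundles. So $\Phi_{X_{\Dol}}(F)$ is the right side, by Lemma
\ref{components}. Each step is natural in both variables.
\end{pf}

Polystable maps are stable under composition with $m_{\lambda}$, by
\eqref{scaling}, and with the maps induced by morphisms of varieties. Let
$\mathsf{Var}_{*}$ be the category of pointed connected smooth projective
varieties. Then $X\mapsto\Map_{*}^{\ps}(X_{\Dol},-)$ is a functor
\[
\mathsf{Var}_{*}\times B\Cd\longrightarrow
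\mathrm{Fun}(\SHT,\mathsf{Spaces})^{op}.
\]
By Proposition \ref{univ} it lands in the essential image of the Yoneda
embedding of $\SHT$, which is fully faithful. It therefore comes from a
functor $\mathsf{Var}_{*}\times B\Cd\to\SHT$ whose restriction to
$\mathsf{Var}_{*}$ is $X\mapsto X^{\sch}$. This is an action of $\Cd$ on
$X^{\sch}$, functorial in $(X,x)$.

\begin{df}
This action $\lambda\mapsto h_{\lambda}$ is the \emph{Hodge decomposition} of
$X^{\sch}$.
\end{df}

Follow the identity of $X^{\sch}$ through the proof of Proposition
\ref{univ}. For each term $P$ of \eqref{chain} it gives a pointed map
$[P/G]\to X^{\sch}$ over $BG$, and these maps are compatible with the chain
up to homotopy. At one end we have the canonical map $X\to X^{\sch}$. At the
other we have a map $u:X_{\Dol}\to X^{\sch}$, and by the definition of the
action
\begin{equation}\label{equiv}
h_{\lambda}\circ u\simeq u\circ m_{\lambda}.
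\end{equation}

\begin{thm}
The Hodge decomposition has properties {\rm(i)--(iv)} of Theorem \ref{main}.
\end{thm}

\begin{pf}
(i) The maps between the quotients $[P/G]$ are $\cO$-equivalences by Lemma
\ref{invariance}, so $u$ is one too. Let $y\in H^{n}(X,\C)$ be represented by
a harmonic form $\alpha$ of type $(p,n-p)$. Then $\alpha$ is a cocycle of
$K^{G}=\ker\partial\subset A(X)$, and it defines a class on $[\sS(K)/G]$
through the map to $\sS(K^{G})$. Along the left part of the chain this class
corresponds to the de Rham class $y$. On $X_{\Dol}$ it becomes the Dolbeault
class $[\alpha]$. Hence $u^{*}y=[\alpha]$. Since
$m_{\lambda}^{*}[\alpha]=\lambda^{p}[\alpha]$, equation \eqref{equiv} gives
$h_{\lambda}^{*}y=\lambda^{p}y$.

(ii) Since $u$ lies over $BG$, the functor $u^{*}$ sends $V\in\Rep(G)$ to its
Higgs bundle $(E,\theta)$. By \eqref{equiv} and \eqref{scaling},
$u^{*}h_{\lambda}^{*}V\simeq(E,\lambda\theta)$. This isomorphism comes from a
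pointed homotopy, so it is an isomorphism of tensor functors and is the
identity on the fibre at $x$. That is the defining property of Simpson's
action.

(iii) is proved in the next subsection.

(iv) follows from (ii) and Theorem \ref{simpson}(c).
\end{pf}

\subsection{The simply connected case}

Suppose that $X$ is simply connected. Fix $n\geq2$ and put
$\pi=\pi_{n}(X)\otimes\C$. We first recall the definition of Morgan's
filtration.

For a vector space $W$, let $Q(W)$ be the dga $\C\oplus W[-n]$ with $d=0$ and
$W\cdot W=0$. Let $\psi:M\to(A(X),d)$ be a minimal model, $J$ its space of
indecomposables of degree $n$, and $q:M\to Q(J)$ the projection. A form of
total volume one gives a quasi-isomorphism $Q(\C)\to A(S^{n})$. Sullivan's
isomorphism $s:\pi\to J^{\vee}$ \cite{su,dgms} sends a smooth pointed map
$f:S^{n}\to X$ to the unique linear form $s(f)$ for which $f^{*}\psi$ is
homotopic to
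\begin{equation}\label{sullivan}
M\xrightarrow{\ q\ }Q(J)\xrightarrow{\ s(f)\ }Q(\C)\longrightarrow A(S^{n}).
\end{equation}
Homotopies out of $M$ preserve augmentations automatically, since $M$ is
generated in degrees $\geq2$.

Let $F^{p}A(X)$ be spanned by the forms of type $(r,r')$ with $r\geq p$. Call
$\psi$ a \emph{Hodge model} if the dga $M$ has a second grading
$M=\bigoplus_{p\geq0}M_{p}$, preserved by $d$, such that $\psi$ restricts to
quasi-isomorphisms
\[
F^{p}M:=\bigoplus_{r\geq p}M_{r}\longrightarrow F^{p}A(X).
\]
Morgan's bigraded minimal model \cite[\S6]{mo} is a Hodge model. His Hodge
filtration on $\pi^{\vee}\simeq J$ is the one induced by $F^{\bullet}M$
\cite[\S9]{mo}.

\begin{lem}\label{hodgemodel}
All Hodge models induce the same filtration on $\pi^{\vee}$.
\end{lem}

\begin{pf}
Let $\psi:M\to A(X)$ and $\psi':M'\to A(X)$ be Hodge models. Let $L$ be the
dga of pairs $(m',a)\in M'\times A(X)[t,dt]$ with $a|_{t=0}=\psi'(m')$,
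filtered by means of $F^{p}M'$ and $(F^{p}A(X))[t,dt]$. Evaluation at $t=1$
gives surjective quasi-isomorphisms $F^{p}L\to F^{p}A(X)$. We can therefore
lift $\psi$ to $L$ one homogeneous generator at a time, in order of degree,
sending generators in $M_{p}$ into $F^{p}L$. Projecting to $M'$ gives a
filtered map $\varphi:M\to M'$ with $\psi'\varphi$ homotopic to $\psi$. By
\eqref{sullivan}, $\varphi$ induces the identity of $\pi^{\vee}$. So the
first filtration is contained in the second, and we conclude by symmetry.
\end{pf}

\begin{pf}[Proof of (iii)]
Here $G$ is trivial and $K=\ker\partial\subset A(X)$. The dga $K$ is graded
by the holomorphic degree $p$. Choosing homogeneous generators in Sullivan's
construction gives a minimal model $M\to K$ that respects this grading. The
inclusion $K\to(A(X),d)$ is a quasi-isomorphism on each $F^{p}$, because the
filtrations are finite and the associated graded map is $K\to(A(X),\db)$.
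Hence the composite $\psi:M\to(A(X),d)$ is a Hodge model. Write
$\mu_{\lambda}$ also for the automorphisms of $M$ and $J$ that multiply
weight $p$ by $\lambda^{p}$. By Lemma \ref{hodgemodel}, it suffices to show
that $h_{\lambda}^{*}$ on $\pi^{\vee}$ corresponds to $\mu_{\lambda}$ on $J$.

Let $N$ be a pointed simply connected compact manifold, let $T=N^{\sch}$, and
for an augmented dga $A$ put $T(A)=\pi_{0}\Map_{*}(\sS(A),T)$. This is
covariant in $A$ and in $T$. By Lemma \ref{connections} and Theorem
\ref{toen}(b) it inverts quasi-isomorphisms, so it identifies homotopic maps
of augmented dgas. We need two constructions.
\begin{itemize}
\item With $G$ trivial, the first two maps of \eqref{chain} make sense for
$N$ and are $\cO$-equivalences by the same proof. They turn $N\to T$ into a
class $a_{N}\in T(A(N),d)$. It is an $\cO$-equivalence and is natural for
smooth pointed maps.
\item We have $Q(W)^{[k]}=\C$ for $k<n$, so $\sS(Q(W))$ is $(n-1)$-connected.
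A pointed map from it to $T$ lifts uniquely to the $(n-1)$-connected cover of
$T$. Pulling back the fundamental class of that cover defines a map
\[
\kappa:T(Q(W))\longrightarrow H^{n}\bigl(\sS(Q(W)),\pi_{n}(T)\bigr)
=W\otimes_{\mathbb{Z}}\pi_{n}(N),
\]
natural in $W$ and in the pointed stack $T$.
\end{itemize}

Take $N=X$. The classes $a_{X}$ and $u$ are the images of one class in
$T(K)$, hence of one class $z\in T(M)$. The quasi-isomorphism
$M\to(A(X),\db)$ commutes with $\mu_{\lambda}$, so \eqref{equiv} gives
$(h_{\lambda})_{*}z=(\mu_{\lambda})_{*}z$. View $\kappa(q_{*}z)\in
J\otimes\pi$ as a linear map $\tau:J^{\vee}\to\pi$. By naturality of
$\kappa$,
\begin{equation}\label{tau}
(h_{\lambda})_{*}\circ\tau=\tau\circ\mu_{\lambda}^{\vee}.
\end{equation}

It remains to compare $\tau$ with $s$. Let $b\in(S^{n})^{\sch}(Q(\C))$ be the
class whose image is $a_{S^{n}}$, and write $\kappa(b)=c\,[\mathrm{id}]$.
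Since $b$ is an $\cO$-equivalence, $c\neq0$. For a smooth pointed map
$f:S^{n}\to X$, the image of $a_{X}$ in $T(A(S^{n}))$ is
$f^{\sch}_{*}a_{S^{n}}$. By \eqref{sullivan} this means that
$s(f)_{*}q_{*}z=f^{\sch}_{*}b$ in $T(Q(\C))$. Applying $\kappa$ gives
$\tau(s(f))=c\,[f]$. The classes $[f]$ span $\pi$, so $\tau=c\,s^{-1}$. The
transpose of \eqref{tau} now says that $h_{\lambda}^{*}$ corresponds to
$\mu_{\lambda}$. This proves (iii) and completes the proof of Theorem
\ref{main}.
\end{pf}

\end{document}
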